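\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[A sharp criterion for the almost Cohen-Macaulay property]{Ideals of nearly maximal multiplicity and a sharp criterion for the almost Cohen-Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C14; Secondary: 13H15, 13D40.}

\begin{abstract}
Let $I=J+(F)$ be a homogeneous ideal in a polynomial ring $R$, where $J$ is Cohen-Macaulay and $F\notin J$ is a zero-divisor on $R/J$. Huneke, Mantero, McCullough and Seceleanu showed that $e(R/J)-e(R/I)$ is at least an explicit integer $b$, and studied the depth of $R/I$ when equality holds. We prove that $\depth(R/I)\geq\dim(R/I)-1$ whenever $e(R/J)-e(R/I)<2b$, except when $b=3$ and the difference is $5$. This range is optimal for every $b$. We also show that quasi-Gorenstein rings of small multiplicity are complete intersections.
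\end{abstract}

\maketitle

\section{Introduction}

Graded rings of extremal multiplicity tend to have high depth, the classical instance being the Cohen-Macaulayness of varieties of minimal degree. It is usually harder to say how far the multiplicity can move from its extremal value before the depth collapses. We answer this question for a bound of Huneke, Mantero, McCullough and Seceleanu \cite{HMMS}.

Let $R$ be a polynomial ring over a field, $J$ a homogeneous Cohen-Macaulay ideal, and $F\notin J$ a form such that $I=J+(F)$ has the same height as $J$. Let $s(R/J)$ be the least socle degree of an artinian reduction of $R/J$, and set
$$t=s(R/J)-\deg(F),\qquad b=\max\{1,t+1\}.$$
By \cite[Theorems 2.2 and 2.7]{HMMS}, which extend work of Engheta \cite{En},
\begin{equation}\label{old}
e(R/I)\leq e(R/J)-b.
\end{equation}
If equality holds, then $R/I$ is Cohen-Macaulay when $t\geq0$, and it is \emph{almost Cohen-Macaulay}, meaning $\depth(R/I)\geq\dim(R/I)-1$, when $t<0$ and $J$ is Gorenstein. These theorems give no information on the depth when the inequality is strict.

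Our main result, Theorem \ref{Main}, shows that the correction term in \eqref{old} doubles when the depth is low. If $R/I$ is not almost Cohen-Macaulay, then
\begin{equation}\label{new}
e(R/I)\leq e(R/J)-\begin{cases}2b&\text{if }t\neq2,\\ 5&\text{if }t=2.\end{cases}
\end{equation}
There is no further hypothesis on $J$ or on the characteristic. The bound is attained for every $t$, with $J$ a complete intersection. For $t\neq2$ it is attained by rings of depth zero and arbitrarily large dimension (Example \ref{skew}), and the exception at $t=2$ comes from elliptic quintic curves in $\mathbb P^3$ (Example \ref{quintic}). We also show that $e(R/I)\leq e(R/J)-2t$ unless $J:F$ defines a hypersurface in a linear space, and that equality here again forces $R/I$ to be Cohen-Macaulay.

For a quasi-Gorenstein ring $S$ and $t=a(S)+\dim(S)$, it was shown in \cite[Theorem 3.3]{HMMS} that $e(S)=\max\{1,t+1\}$ implies that $S$ is Gorenstein. We prove that $e(S)\leq3t-2$ implies that $S$ is a complete intersection of embedding codimension at most two, and this is sharp as well (Theorem \ref{QG}).

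Later work on \eqref{old} has concerned the size of $e(R/I)$ when $J$ is a complete intersection. Caviglia and De Stefani \cite{CD} improved the inequality in that case. The optimal inequality follows from the Eisenbud-Green-Harris Conjecture \cite{EGH}, a proof of which in characteristic zero appears in the recent preprint \cite{OAI}. Assuming the conjecture, Proposition \ref{egh} extends that inequality to every Cohen-Macaulay $J$ and shows that equality implies the Cohen-Macaulay property. No other result here depends on \cite{OAI}.

The proof in \cite{HMMS} relies on $F$ surviving in a general artinian reduction of $R/J$, which can fail in positive characteristic \cite[Section 2]{CD}. We work instead with the generic fiber of a Noether normalization of $R/(J:F)$, which has a Cayley-Bacharach property. Several ingredients have geometric precedents. The description of this property by the canonical module is due to Geramita, Kreuzer and Robbiano \cite{GKR}. The inequality $e\geq2t$ in Theorem \ref{ring}(a) is known for reduced points \cite[Lemma 2.4]{BCD}, and for curves in $\mathbb P^3$ it is in the spirit of the speciality theorems of Gruson-Peskine \cite{GP} and Schlesinger \cite{Sch}. The proof of Proposition \ref{two} begins with a version of the principle that maximal growth of a Hilbert function produces a curve \cite{BGM}, and ends with a biliaison on a quadric, as in \cite{Ha}. What is new is the control of the depth up to the optimal threshold, for possibly non-reduced rings of any dimension and codimension.

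The paper is organized as follows. In Section 2 we prove \eqref{new}, show that it is sharp, and give applications to almost complete intersections. Section 3 treats quasi-Gorenstein rings.

\section{The main results}

All rings and ideals are graded, and $k$-algebras are standard graded. Extending the field and adjoining variables affect none of our statements, so in the proofs we assume that $k$ is infinite and that the rings under study have dimension $d\geq2$.

Let $S$ be an unmixed $k$-algebra of dimension $d$ and multiplicity $e$. Set $\ecodim(S)=\dim_kS_1-d$, and call $S$ a \emph{hypersurface} if $\ecodim(S)\leq1$. Let $P\subseteq S$ be a Noether normalization generated by linear forms. Then $S$ is a torsion-free $P$-module of rank $e$, and it is Cohen-Macaulay if and only if it is free. Since $P$ is normal, $S$ meets the fraction field of $P$ exactly in $P$. In particular, $e=1$ implies $S=P$. We write
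$$S^*=\Hom_P(S,P)\cong\omega_S(d),\qquad W=[S^*]_{-t}.$$
We say that $S$ \emph{satisfies} $(C_t)$ if the annihilator of $W$ in $S$ is zero. This condition does not depend on $P$.

\begin{lem}\label{reduce}
Let $J,F,I,t$ be as in the introduction, and set $S=R/(J:F)$.
\begin{itemize}
\item[(a)] $S$ is unmixed of dimension $\dim(R/J)$, it satisfies $(C_t)$, and $e(S)=e(R/J)-e(R/I)$.
\item[(b)] If $S$ is Cohen-Macaulay, then $R/I$ is almost Cohen-Macaulay.
\item[(c)] If, in addition, $S^*$ is generated by one element of degree $-t$, then $R/I$ is Cohen-Macaulay.
\end{itemize}
\end{lem}

\begin{proof}
Everything in (a) and (b) other than $(C_t)$ follows from the exact sequence
\begin{equation}\label{ses}
0\longrightarrow S(-\deg F)\stackrel{F}{\longrightarrow}R/J\longrightarrow R/I\longrightarrow0.
\end{equation}
Take for $P$ a Noether normalization of $R/J$. The generators of the $R$-module $(R/J)^*$ are dual to the socle of $R/(J+P_+R)$, so they have degree at most $-s(R/J)$. Each generator $\eta$ restricts to the functional $f\mapsto\eta(fF)$ on $S$, of degree at most $-t$. If $f\in S$ kills all these restrictions, then $(R/J)^*$ vanishes on $fF$, so $f=0$. Multiplying the restrictions by powers of a linear form of $P$, we obtain $(C_t)$. We also see that the image of the restriction map meets $W$ non-trivially.

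In case (c) we have $\dim_kW=1$, so the restriction map is surjective. As $S$ and $R/J$ are free over $P$, the sequence \eqref{ses} splits over $P$, and $R/I$ is free.
\end{proof}

Let $K$ be the fraction field of $P$. Set $A=S\otimes_PK$ and $A^*=\Hom_K(A,K)$. Let $A_{\leq j}$ be the $K$-span of $S_j$; it contains all forms of degree at most $j$. The associated graded ring $\gr(A)$ is a standard graded $K$-algebra of length $e$, and we denote its Hilbert function by $h_0,h_1,\ldots$. Set
$$E_j=\{\psi\in A^*\mid\psi(A_{\leq j-1})=0\}.$$
Then $E_j/E_{j+1}$ is dual to $\gr_j(A)$, and $S_1E_j\subseteq E_{j-1}$. The \emph{order} of $\psi\neq0$ is the largest $j$ with $\psi\in E_j$. For degree reasons, $W\subseteq E_t$.

We use the following cases of the theorems of Macaulay and Green \cite[Theorems 4.2.10 and 4.2.12]{BH}. Let $B$ be a standard graded algebra over an infinite field, with $\dim B_j\leq j$ for some $j\geq1$. Then
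\begin{itemize}
\item[(M)] $\dim B_{i+1}\leq\dim B_i$ for all $i\geq j$;
\item[(G)] $B_i=xB_{i-1}$ for all $i\geq j$, where $x$ is a general linear form.
\end{itemize}
Since $S_1$ is Zariski dense in $S_1\otimes_kK$, (G) shows that if $h_j\leq j$, then a general $x\in S_1$ induces injections
\begin{equation}\label{green}
x:E_i/E_{i+1}\longrightarrow E_{i-1}/E_i\qquad\text{for all }i\geq j.
\end{equation}

\begin{lem}\label{hvector}
Assume that $S$ satisfies $(C_t)$ with $t\geq1$ and is not a hypersurface. Then $h_1\geq2$, and $h_j\geq2$ for $1\leq j\leq t-1$. Moreover, either $h_t\geq2$, or $h_t=1$ and $h_{t+1}=0$.
\end{lem}

\begin{proof}
Since $E_t\neq0$, we have $h_j\geq1$ for $0\leq j\leq t$. Suppose $h_1=1$, and choose $x\in S_1$ with $A_{\leq1}=K+Kx$. Let $0\neq\phi\in W$ have order $m$, so that $\phi(x^m)$ is a non-zero element of $P_{m-t}$. Given $y\in S_1$, write $y=\alpha x+\beta$ with $\alpha,\beta\in K$. Then
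$$\alpha^m\phi(x^m)=\phi(y^m)\in P_{m-t}.$$
The $m$-th power of the denominator of $\alpha$ thus divides a non-zero form of degree $m-t<m$. So $\alpha\in P$, and comparing degrees gives $\alpha\in k$. Hence $\beta\in K\cap S=P$. This shows $S=P[x]$, a contradiction. Therefore $h_1\geq2$.

It remains to exclude that $h_j=1$ and $h_{j+1}\neq0$ for some $1\leq j\leq t$. In that case let $r\geq j+1$ be the top degree of $\gr(A)$, and let $\psi$ have order $r$. By (M) and \eqref{green}, the elements $\psi,x\psi,\ldots,x^{r-i}\psi$ span $E_i$ for $j\leq i\leq r$. In particular $W\subseteq A\psi$, so $\psi$ has zero annihilator. Now $A_{\leq1}\psi\subseteq E_{r-1}=(K+Kx)\psi$ gives $h_1\leq1$, a contradiction.
\end{proof}

The next two lemmas give ways to prove that $S$ is free. For a subspace $V\subseteq W$, let $G(V)$ be the graded quotient of $S/P_+S$ defined by
$$G(V)_j=S_j/\{f\in S_j\mid\phi(fS_{t-j})=0\text{ for all }\phi\in V\}.$$
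If $V=k\phi$ and $\phi$ has order $t$, then $G(V)$ is artinian Gorenstein of socle degree $t$. In that case a form $f$ of degree $j\leq t$ is non-zero in $G(V)$ exactly when $f\phi$ has order $t-j$.

\begin{lem}\label{split}
Forms $u_1,\ldots,u_n$ lifting a basis of $G(V)$ are a basis of a free direct summand of the $P$-module $S$. Hence $\dim_kG(V)\leq e$. If equality holds, then $S$ is free and $V$ generates $S^*$.
\end{lem}

\begin{proof}
By the definition of $G(V)$, there are $\theta_i\in SV$ of degree $-\deg(u_i)$ with $\theta_i(u_j)=\delta_{ij}$ whenever $\deg(u_j)=\deg(u_i)$. If the $u_i$ are ordered by degree, the matrix $(\theta_i(u_j))$ is unitriangular. So $(\theta_1,\ldots,\theta_n):S\to P^n$ maps $\sum Pu_i$ isomorphically onto $P^n$. If $n=e$, its kernel is torsion, hence zero.
\end{proof}

\begin{lem}\label{disc}
Let $\phi\in W$ have zero annihilator, and set $\Delta=2\sum_jjh_j-te$. If $\Delta\leq1$, then $S$ is free over $P$. If $\Delta=0$, then also $S^*=S\phi$.
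\end{lem}

\begin{proof}
Choose forms $u_1,\ldots,u_e$ lifting a homogeneous basis of $\gr(A)$, and set $N=\bigoplus Pu_i$. The pairing $(f,g)\mapsto\phi(fg)$ on $A$ is non-degenerate, so $D=\det(\phi(u_iu_j))$ is a non-zero form of degree $\Delta$. For a height one prime $\p$ of $P$, the valuation of $D$ at $\p$ is at least twice the length of $S_\p/N_\p$. As $D$ is squarefree, $S\subseteq\bigcap_\p N_\p=N$. If $\Delta=0$, the pairing on $S$ is perfect.
\end{proof}

The case not covered by these lemmas is handled by the following proposition, which is also the key to Section 3.

\begin{prop}\label{two}
Assume that $S$ satisfies $(C_t)$ with $t\geq3$, that $W=k\phi$, and that $S$ is not a hypersurface. Set $G=G(W)$, and choose $P$ so that $\dim_kG_1$ is as large as possible. If $h_{t-1}=h_t=2$, then $\ecodim(S)=2$. If moreover $e\leq2t+1$, then $S$ is Cohen-Macaulay.
\end{prop}

\begin{proof}
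Fix $x\in S_1$ such that \eqref{green} holds for $i\geq t-1$. Let $P'=P[X]$ act on $S$ through $X\mapsto x$, and let $\chi\in P'$ be a form, monic in $X$, that kills $S$. We view $K'=K(X)$ inside $K((X^{-1}))$. For $\psi\in A^*$ set
$$\sigma(\psi)=\sum_{n\geq0}\psi(x^n)X^{-n-1}.$$
Then $\sigma(x\psi)=X\sigma(\psi)-\psi(1)$, and so $\chi\sigma(\psi)\in K[X]$. There is an $S$-linear isomorphism of degree $-1$
\begin{equation}\label{res}
S^*\longrightarrow\Hom_{P'}(S,K'/P'),\qquad\psi\longmapsto\big(f\mapsto\sigma(f\psi)\big).
\end{equation}
Indeed, every map on the right takes values in $\chi^{-1}P'/P'$, and the inverse is given by the coefficient of $X^{-1}$.

\emph{Step 1: $S$ is a quotient of a $P'$-algebra $Y$ of rank two.}
By (M) and \eqref{green}, there are homogeneous $\psi_1,\psi_2\in S^*$, of orders $r_1\geq r_2\geq t$, such that the elements $x^i\psi_a$ with $0\leq i\leq r_a-j$ form a basis of $E_j$ for $j\geq t-1$, and are independent for $j=t-2$. Let $\Omega=K[X]\varepsilon_1\oplus K[X]\varepsilon_2$, and let $\pi:\Omega\to A^*$ be the $K[X]$-linear map with $\pi(\varepsilon_a)=\psi_a$. Let $\Omega_j$ be the $K$-span of the $X^i\varepsilon_a$ with $i\leq r_a-j$. Thus $\pi:\Omega_j\to E_j$ is bijective for $j\geq t-1$ and injective for $j=t-2$.

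For $y\in S_1$, define a $K[X]$-linear endomorphism $M_y$ of $\Omega$ by requiring $M_y\varepsilon_a\in\Omega_{r_a-1}$ and $\pi(M_y\varepsilon_a)=y\psi_a$. Then $M_y\Omega_j\subseteq\Omega_{j-1}$ and $\pi M_y=y\pi$. Also $M_x=X$, and $M_\ell=\ell$ for $\ell\in P_1$. These operators commute, because
$$(M_yM_z-M_zM_y)\varepsilon_a\in\Omega_{t-2}\cap\ker(\pi)=0.$$
Let $Y\supseteq P'$ be the $k$-algebra they generate. It is standard graded, since the $\psi_a$ are homogeneous, and it is torsion-free over $P'$. A polynomial relation among the $M_y$ kills $\pi(\Omega)$, which contains $\phi$, so it holds in $S$. Hence $S=Y/Q$ for an ideal $Q$, and we identify $Y_1$ with $S_1$.

Let $y\in S_1\setminus(K+Kx)$; such $y$ exist by Lemma \ref{hvector}. The diagonal entries of $M_y$ have degree at most $1$ in $X$, and the product of the other two entries has degree at most $2$. By Cayley-Hamilton,
\begin{equation}\label{CH}
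y^2=\tau y-\nu,\qquad\tau,\nu\in K[X],\quad\deg_X\tau\leq1,\quad\deg_X\nu\leq2.
\end{equation}
The matrix $M_y$ is not scalar, since $y\notin K+Kx$. The algebra $L=K'Y$ consists of $2\times2$ matrices commuting with $M_y$, so $L=K'\oplus K'y$.

\emph{Step 2: a non-degenerate pairing on $L$.}
Let $\lambda:\Omega\to K'$ be $K[X]$-linear with $\lambda(\varepsilon_a)=\sigma(\psi_a)$. Then $\lambda(\xi)\equiv\sigma(\pi\xi)$ modulo $K[X]$. Equality holds for $\xi\in\Omega_0$, as both sides then have negative degree in $X$. Let $\tilde\phi\in\Omega_t$ be the preimage of $\phi$, and let $\Lambda:L\to K'$ be the $K'$-linear map with $\Lambda(f)=\lambda(f\tilde\phi)$ for $f\in Y$. It is homogeneous of degree $-t-1$, and
\begin{equation}\label{Lam}
\Lambda(f)\equiv\sigma(f\phi)\pmod{K[X]}\qquad\text{for }f\in KY,
\end{equation}
with equality if $f\in Y$ is a form of degree at most $t$. In particular $\Lambda\neq0$. We claim that
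$$H=\Lambda(1)\Lambda(y^2)-\Lambda(y)^2\neq0.$$
Otherwise the radical of the pairing $\Lambda(fg)$ is a non-zero proper ideal of $L$. It then contains $y-\alpha$ for some $\alpha\in K'$ with $\alpha^2=\tau\alpha-\nu$. This equation forces $\alpha\in K[X]$ and $\deg_X\alpha\leq1$. By \eqref{Lam}, $\phi((y-\alpha(x))A)=0$, so $y=\alpha(x)\in K+Kx$, a contradiction.

\emph{Step 3: $\dim_kG_1\geq2$.}
Choose a $k$-point $q$ of $\operatorname{Spec}(P')$ with $\chi(q)\neq0$ and $H(q)\neq0$. Let $\hat P\subseteq P'$ be generated by the linear forms vanishing at $q$. Let $\hat X\in P'_1$ satisfy $\hat X(q)=1$, and let $\hat x$ be its image in $S$. Up to a scalar $\chi$ is monic in $\hat X$, so $\hat P$ is another Noether normalization of $S$.

The right side of \eqref{res} depends only on $P'$. So $\phi$ corresponds to some $\hat\phi\in\Hom_{\hat P}(S,\hat P)$, which spans the component of degree $-t$. For a form $f$ of degree $j\leq2$ we have
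$$\Lambda(f)=\sum_{n\geq0}\hat\phi(f\hat x^n)\hat X^{-n-1},$$
since the two sides agree modulo $P'$ and are homogeneous of negative degree. The value of this function at $q$ is $\hat\phi(f\hat x^{t-j})$. Therefore
$$\hat\phi(\hat x^t)\,\hat\phi(\hat x^{t-2}y^2)-\hat\phi(\hat x^{t-1}y)^2=H(q)\neq0.$$
So $\hat x$ and $y$ are independent in the algebra $G$ associated with $\hat P$. By the choice of $P$, we get $\dim_kG_1\geq2$.

\emph{Step 4: $Y$ is finite over $P'$.}
If $v\in S_1$ is non-zero in $G$, then $v\phi$ has order $t-1$. By \eqref{green}, $xv\phi$ has order $t-2$, so $xv\neq0$ in $G$. Thus $x\neq0$ in $G$. Moreover, for every $y\in S_1$ independent of $x$ in $G_1$, the forms $1,x,y,x^2,xy$ are independent in $G$. By Lemma \ref{split} they are a basis of a direct summand of $S$, and in particular $y\notin K+Kx$. Equation \eqref{CH} writes $y^2\in S$ as a $K$-linear combination of these five forms, so $\tau,\nu\in P'$. By Step 3 such elements $y$ span $S_1$, and hence $Y$ is finite over $P'$. We fix one such $y$.

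\emph{Step 5: $Y=P'\oplus P'y$.}
Let $Y'=\bigcap_\p Y_\p\subseteq L$, where $\p$ runs over the height one primes of $P'$. This is the reflexive hull of $Y$, and it is a finite graded $P'$-algebra. A regular ring containing a field is a direct summand of every module-finite extension \cite{Ho}. Here the complement is reflexive of rank one, so $Y'=P'\oplus P'w$ with $w$ homogeneous. The module $P'+P'Y_1$ has the form $P'\oplus\mathfrak bw$ for an ideal $\mathfrak b$ of $P'$. It is therefore a ring, and so it equals $Y$. Now \eqref{Lam} gives $\Lambda(Y)\subseteq P((X^{-1}))$, and
$$\Lambda(Q)\subseteq K[X]\cap P((X^{-1}))=P'.$$
In the same way, $\Lambda$ induces the map $S\to K'/P'$ that corresponds to $\phi$ under \eqref{res}.

Since $w\in Y_\p$ for all $\p$, we also have $\Lambda(wQ)\subseteq\bigcap_\p P'_\p=P'$. So $f\mapsto\Lambda(wf)$ induces a map $S\to K'/P'$, which corresponds to some $\theta\in S^*$ of degree $\deg(w)-t$. Write $y=\alpha+\gamma w$ with forms $\alpha,\gamma\in P'$. Then $\gamma\neq0$, so $\deg(w)\leq1$, and
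$$y\phi=\alpha(x)\phi+\gamma(x)\theta.$$
Suppose $\deg(w)\leq0$. As $W=k\phi$ and $d\geq2$, the module $S^*$ vanishes in degrees below $-t$. Thus $\theta=\kappa\phi$ with $\kappa\in k$, and $\kappa=0$ if $\deg(w)<0$. It follows that $y=\alpha(x)+\kappa\gamma(x)\in P_1+kx$, a contradiction. Hence $\deg(w)=1$ and $Y=Y'=P'\oplus P'y$. In particular $\ecodim(S)=2$.

\emph{Step 6: the case $e\leq2t+1$.}
The associated primes of $S$ over $P'$ have height one, so $Q$ is a reflexive $P'$-module of rank two. Since $Y$ is a hypersurface, $\Hom_{P'}(Y,P')\cong Y(1)$. The $Y$-linear map
$$Q\longrightarrow\Hom_{P'}(Y,P'),\qquad g\longmapsto\big(f\mapsto\Lambda(fg)\big),$$
is injective because $H\neq0$. Its cokernel $C$ is a cyclic $Y$-module, and the associated primes of $C$ over $P'$ have height one. Taking determinants at a height one prime $\p$ gives
$$\operatorname{length}(C_\p)=\operatorname{length}(S_\p)+v_\p(H).$$
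As $H$ has degree $-2t$, the associativity formula yields $e(C)=e-2t\leq1$. So $C$ is zero or, up to a shift, an unmixed algebra of dimension $d$ and multiplicity one, that is, a polynomial ring. In both cases $Q$ is free over $P'$. Therefore $\pd_{P'}(S)=1$, and $S$ is Cohen-Macaulay.
\end{proof}

We can now describe the rings of small multiplicity that satisfy $(C_t)$.

\begin{thm}\label{ring}
Let $S$ be an unmixed $k$-algebra of multiplicity $e$ satisfying $(C_t)$, with $t\geq0$.
\begin{itemize}
\item[(a)] If $S$ is a hypersurface, then $e\geq t+1$; otherwise $e\geq2t$. In either case, equality implies that $S$ is Gorenstein and that $S^*$ is generated in degree $-t$.
\item[(b)] If $e\leq2t+1$ and $(t,e)\neq(2,5)$, then $S$ is Cohen-Macaulay.
\end{itemize}
\end{thm}

\begin{proof}
For a hypersurface we have $S^*\cong S(e-1)$, and both assertions are clear. So assume that $S$ is not a hypersurface and that $e\leq2t+1$. Then $e\geq2$, and hence $t\geq1$. If $\dim_kW=1$, choose $P$ as in Proposition \ref{two}. By Lemma \ref{hvector}, $e\geq2t$, $h_{t+1}=0$ and $h_t\leq2$.

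The space $S_t$ spans $A$, and the elements of $W$ take values in $k$ on $S_t$. So $k$-independent elements of $W$ have independent restrictions to $S_t$ and are $K$-independent. This gives
$$\dim_kG(W)_t=\dim_kW\leq h_t.$$

Suppose $h_t=1$. Then $W=k\phi$, where $\phi$ has zero annihilator. If $e=2t$, then $h=(1,2,\ldots,2,1)$ and $\Delta=0$, so Lemma \ref{disc} proves (a). If $e=2t+1$, then $h$ is obtained from that sequence by raising one entry $h_i$ to $3$, where $1\leq i\leq t-1$. By (M) we have $i\leq2$. Thus $\Delta=2i-t\leq i-1\leq1$, and Lemma \ref{disc} applies again.

Suppose $h_t=2$. Then $h=(1,2,\ldots,2)$ and $e=2t+1$. If $\dim_kW=2$, then (M) gives $\dim_kG(W)_j\geq2$ for $1\leq j\leq t$, and $S$ is free by Lemma \ref{split}. If $\dim_kW=1$ and $t=1$, then $\Delta=1$, and $S$ is free by Lemma \ref{disc}. If $\dim_kW=1$ and $t\geq3$, we conclude by Proposition \ref{two}. Only $(t,e)=(2,5)$ remains.
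\end{proof}

Combining this with Lemma \ref{reduce} gives our main result.

\begin{thm}\label{Main}
Let $J$ be a homogeneous Cohen-Macaulay $R$-ideal and $F\notin J$ a form such that $I=J+(F)$ has the same height as $J$. Set $t=s(R/J)-\deg(F)$ and $b=\max\{1,t+1\}$.
\begin{itemize}
\item[(a)] If $R/(J:F)$ is not a hypersurface, then $e(R/I)\leq e(R/J)-2t$, and equality implies that $R/I$ is Cohen-Macaulay.
\item[(b)] Assume that $e(R/I)>e(R/J)-2b$ if $t\neq2$, and that $e(R/I)>e(R/J)-5$ if $t=2$. Then $R/(J:F)$ is Cohen-Macaulay and
$$\depth(R/I)\geq\dim(R/I)-1.$$
\item[(c)] If $J$ is Gorenstein and the hypothesis of {\rm(b)} holds, then $I$ is Cohen-Macaulay if and only if it is unmixed.
\end{itemize}
\end{thm}

\begin{proof}
Set $S=R/(J:F)$. If $t<0$, then (a) is trivial, and the hypothesis of (b) says $e(S)=1$, so $S$ is a polynomial ring. For $t\geq0$ we apply Theorem \ref{ring} to $S$. In both cases (a) and (b) follow from Lemma \ref{reduce}. In (c), an unmixed $I$ is linked by $J$ to the Cohen-Macaulay ideal $J:F$, and linkage by a Gorenstein ideal preserves the Cohen-Macaulay property \cite{PS}.
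\end{proof}

Theorem \ref{ring}(a) and Lemma \ref{reduce} also recover \eqref{old} and its equality case for $t\geq0$, in every characteristic.

To see that Theorem \ref{Main}(b) is sharp, let $S=R/Q$ be unmixed of dimension $d\geq2$, and let $\phi\in[\omega_S]_{d-t}$ have zero annihilator. Choose a complete intersection $J\subsetneq Q$ of the same height. Under the isomorphism
$$(J:Q)/J\cong\omega_S(d-s(R/J)),$$
the element $\phi$ corresponds to a form $F$ of degree $s(R/J)-t$ with $J:F=Q$. By \eqref{ses}, the ideal $I=J+(F)$ satisfies $e(R/I)=e(R/J)-e(S)$, and $R/I$ has depth zero as soon as $H^1_\m(S)\neq0$.

\begin{ex}\label{skew}
For all integers $t$ and $d\geq2$, there is an almost complete intersection $I=J+(F)$ with $s(R/J)-\deg(F)=t$ such that
$$e(R/I)=e(R/J)-2b,\qquad\dim(R/I)=d,\qquad\depth(R/I)=0.$$
\end{ex}

\begin{proof}
In $R=k[u_0,\ldots,u_d,v_0,\ldots,v_d]$, let $Q$ be the intersection of the ideals $Q'=(u_0^b,v_0,\ldots,v_d)$ and $Q''=(v_0^b,u_0,\ldots,u_d)$. The sequence
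$$0\longrightarrow S\longrightarrow R/Q'\oplus R/Q''\longrightarrow k\longrightarrow0$$
gives $e(S)=2b$, $H^1_\m(S)=k$ and $\omega_S=\omega_{R/Q'}\oplus\omega_{R/Q''}$. Both summands are cyclic, generated in degree $d-b+1$. Take for $\phi$ the sum of the two generators, multiplied by $(u_1+v_1)^{-t}$ if $t<0$.
\end{proof}

\begin{ex}\label{quintic}
Over an algebraically closed field, there is an almost complete intersection with $t=2$, $e(R/I)=e(R/J)-5$, $\dim(R/I)=2$ and $\depth(R/I)=0$.
\end{ex}

\begin{proof}
Let $S$ be the coordinate ring of a smooth elliptic quintic in $\mathbb P^3$. It is a domain with $[\omega_S]_0\neq0$. The curve is not linearly normal, so $H^1_\m(S)\neq0$.
\end{proof}

Here is the case of three forms, where $t=n-2$.

\begin{cor}
Let $I$ be a height two ideal minimally generated by three forms of degree $n\geq2$. If $e(R/I)\geq n^2-2n+3$, then $\pd(R/I)\leq3$, unless $n=4$ and $e(R/I)=11$.
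\end{cor}

The ideal $(x^{n-1}y,\ zw^{n-1},\ x^{n-1}z+yw^{n-1})$ has multiplicity $n^2-2n+2$ and its quotient has projective dimension $4$. This follows as in Example \ref{skew}, since here $J:F=(x^{n-1},z)\cap(y,w^{n-1})$.

We end the section with a bound that takes the degrees of the equations of $J$ into account. For $d_1,\ldots,d_g\geq2$, the artinian Eisenbud-Green-Harris Conjecture asserts that an ideal in $g$ variables containing a regular sequence of these degrees has the Hilbert function of a monomial ideal containing $x_1^{d_1},\ldots,x_g^{d_g}$. For $0\leq m\leq\sum(d_i-1)$, set
$$\mu(m)=\min\Big\{a_1\cdots a_g\ \Big|\ 1\leq a_i\leq d_i,\ \sum(a_i-1)=m\Big\}.$$

\begin{prop}\label{egh}
In the setting of Theorem \ref{Main}, assume that $t\geq0$ and that $J$ has height $g$ and contains a regular sequence $f_1,\ldots,f_g$ of degrees $d_1,\ldots,d_g\geq2$. Assume that the above conjecture holds for these degrees over all extensions of $k$. Then $e(R/I)\leq e(R/J)-\mu(t)$, and equality implies that $R/I$ is Cohen-Macaulay.
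\end{prop}

\begin{proof}
By the conjecture, a quotient of an artinian complete intersection of degrees $d_1,\ldots,d_g$ that is non-zero in degree $m$ has length at least $\mu(m)$: count the divisors of a standard monomial of degree $m$. Set $S=R/(J:F)$, and let $P$ be a Noether normalization of $R/(f_1,\ldots,f_g)$. Both $\gr(A)$ and $S/P_+S$ are quotients of such complete intersections. Since $h_t\neq0$, we get $e(S)\geq\mu(t)$.

Suppose equality holds. As $\mu$ is strictly increasing, $h_{t+1}=0$. So any non-zero $\phi\in W$ has order $t$, and $\dim_kG(k\phi)\geq\mu(t)=e(S)$. Now apply Lemmas \ref{split} and \ref{reduce}(c).
\end{proof}

According to \cite{OAI}, the conjecture holds in characteristic zero. Granting this, a height $g\geq2$ ideal generated by $g+1$ quadrics in characteristic zero is Cohen-Macaulay if its multiplicity has the largest possible value $3\cdot2^{g-2}$. The case of four quadrics is contained in \cite[Corollary 2.9]{HMMS}.

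\section{Application to quasi-Gorenstein rings}

A $k$-algebra $S$ is \emph{quasi-Gorenstein} if $\omega_S\cong S(a)$, where $a=a(S)$ is its $a$-invariant. Such a ring is unmixed. With $t=a(S)+\dim(S)$, it satisfies $(C_t)$, and $W$ is one-dimensional. In this section we classify these rings up to multiplicity $3t-2$.

We need the Syzygy Theorem of Evans and Griffith \cite{EG}: over a regular local ring containing a field, a non-free $i$-th syzygy has rank at least $i$. The following consequence, obtained by Serre's construction, is essentially theirs.

\begin{lem}\label{codim2}
A quasi-Gorenstein ideal $Q\subseteq R$ of height two is a complete intersection.
\end{lem}

\begin{proof}
A generator of the cyclic module $\Ext^1_R(Q,R)$ gives an exact sequence $0\to R(-n)\to N\to Q\to0$ with $\Ext^1_R(N,R)=0$. At primes of height at most two, $N$ has projective dimension at most one, so it is free there. At all other primes it has depth at least two, because $Q$ is unmixed. Hence $N$ is reflexive. Dualizing a free resolution of $N$ shows that $\Hom_R(N,R)$ is a third syzygy. It has rank two, so it is free, and therefore $N$ is free of rank two.
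\end{proof}

\begin{thm}\label{QG}
Let $S$ be a quasi-Gorenstein standard graded $k$-algebra, and set $t=a(S)+\dim(S)$. If $e(S)\leq3t-2$, then $S$ is a complete intersection with $\ecodim(S)\leq2$.
\end{thm}

\begin{proof}
We may assume that $S$ is not a hypersurface, so $e=e(S)\geq2$ and $t\geq2$. By Lemma \ref{codim2}, it suffices to prove $\ecodim(S)\leq2$. Write $W=k\phi$ and $G=G(W)$, and choose $P$ as in Proposition \ref{two}.

Suppose $h_t=1$. By Lemma \ref{hvector}, $E_t=K\phi$ and $\phi$ has order $t$. If a linear form $y$ vanishes in $G$, then $y\phi\in K\phi$, so $y\in K\cap S=P$. Thus
$$\ecodim(S)=\dim_kG_1=\dim_kG_{t-1}.$$
If this number were at least $3$, then (M) would give $\dim_kG_j\geq3$ for $1\leq j\leq t-1$. Lemma \ref{split} would then yield $e\geq3t-1$, a contradiction.

Suppose $h_t\geq2$. Then $e\geq2t+1$ by Lemma \ref{hvector}, so $t\geq3$. If $h_{t-1}\geq3$, then (M) gives $h_j\geq3$ for $2\leq j\leq t-1$, and
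$$e\geq1+2+3(t-2)+2=3t-1,$$
again a contradiction. Hence $h_{t-1}=2$, and $h_t=2$ by (M). Proposition \ref{two} now gives $\ecodim(S)=2$.
\end{proof}

The theorem is sharp for every $t\geq2$: the Gorenstein ring
$$k[x,y,z]/(xy,\ xz,\ yz,\ x^t-y^t,\ x^t-z^t)$$
has socle degree $t$ and multiplicity $3t-1$, and it is not a complete intersection.

A complete intersection as in Theorem \ref{QG} has multiplicity $i(t+2-i)$ for some $1\leq i\leq(t+2)/2$. This gives gaps in the possible multiplicities.

\begin{cor}
If $S$ is quasi-Gorenstein and $t=a(S)+\dim(S)$, then either $e(S)\geq3t-1$, or $e(S)\in\{t+1,\,2t,\,3t-3\}$, or $(t,e(S))=(6,16)$.
\end{cor}

For $t\geq4$, we also obtain a larger range in Theorem \ref{Main}(c).

\begin{cor}
In the setting of Theorem \ref{Main}, assume that $J$ is Gorenstein and that $e(R/I)\geq e(R/J)-(3t-2)$. Then $I$ is Cohen-Macaulay if and only if it is unmixed, and in this case $J:F$ is a complete intersection.
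\end{cor}

\begin{proof}
Assume $I$ is unmixed, and set $S=R/(J:F)$. Then $I=J:(J:F)$, so
$$S(-\deg F)\cong I/J\cong\omega_S(-a(R/J)).$$
Thus $S$ is quasi-Gorenstein, with $a(S)+\dim(S)=s(R/J)-\deg(F)=t$. By Theorem \ref{QG} it is a complete intersection, and $I$ is Cohen-Macaulay by Lemma \ref{reduce}(c).
\end{proof}

One question is left open. The bound $3t-2$ is optimal for the conclusion of Theorem \ref{QG}, but we have not shown that it is optimal for the weaker conclusion that $S$ is Gorenstein. \emph{What is the least multiplicity of a quasi-Gorenstein ring with $a(S)+\dim(S)=t$ that is not Gorenstein?} By Theorem \ref{QG}, it is at least $3t-1$.

\end{document}
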